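# Thermodynamic limits to the precision of radiative processes in measurement-driven quantum emitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how regular the absorption and emission events of a quantum emitter can be in an optical environment with mean occupation $n$. The emitter may have any finite number of levels and may be driven by any Hamiltonian and any unread measurements. We prove a finite-time lower bound on the covariance of its quantum jumps that depends only on their mean number and the entropy production. We also prove the converse: in the long-time limit, every covariance allowed by the bound is approached by time-independent emitters powered by measurement. The factor-of-two gain in precision over Poissonian jumps found by Benny and Manikandan for a two-level emitter is replaced by the exact limit $2+1/n$ for emission. For absorption, the factor of two is universal precisely when $n\ge 1/(e^2-1)$. The Mandel parameter of the sum of both kinds of events has the exact lower limit $-1/(2n+1)^2$. For a clock that counts emitted photons, the optimal precision grows exponentially with the entropy produced per photon, whereas the classical optimum grows linearly.

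## I. Introduction

Sub-Poissonian photon counts are a standard signature of nonclassical light [1,2], and the same regularity makes a sequence of emission events useful as a clock signal [3,4]. It is therefore of both fundamental and practical interest to know how regular the record of a quantum emitter can be, and which resource sets the limit.

Benny and Manikandan [5], building on Ref. [6], studied this question for a two-level emitter that is energized by measurement of $\sigma_x$ and exchanges photons with a populated environment. They found that absorption and emission events are each more precise than Poissonian jumps by at most a factor of two. They also found that the sum of the two counts turns from super-Poissonian to sub-Poissonian as the measurement is strengthened. These conclusions come from solving one model, whose populations obey classical rate equations. They leave open what additional levels and quantum coherence can achieve.

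For classical jump processes, the thermodynamic uncertainty relation bounds the precision of net currents [7,8]. Photon counts are not net currents, since an absorption does not cancel an emission. The optimal classical trade-offs for such counts were obtained by Pietzonka and Coghi [9], and were recently extended to several counts and to driven processes by Buschmann, Seifert, and Maier [10].

Coherent dynamics can violate classical trade-offs strongly [11,12]. In the ring clock of Meier *et al.* [12], the precision of the net count grows exponentially with the entropy per tick. Quantum uncertainty relations accordingly contain further quantities, such as coherence corrections or a forward-backward asymmetry [13–16], or rest on a correspondence with incoherent dynamics [17]. To our knowledge, the quantum counterpart of the optimal trade-offs of Ref. [9] has not been determined.

Here we find it. Coherence can remove all fluctuations of the net photon number. It cannot remove a residual noise common to the emission and absorption counts, whose size is fixed by the entropy production alone. We calculate this noise floor and construct measurement-driven emitters that approach it. This determines, up to closure, all the mean rates and covariances that an emitter can produce in a given optical environment.

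The lower bound combines two known tools. The first is the description of a Lindblad equation by classical fluxes in the eigenbasis of its density matrix [18,19]. The second is the expression of a variance as a sum of squares. This is familiar for classical martingales [20], and it has stationary quantum forms [21,22]. Our construction is related in spirit to classical clocks and engines regulated by an underdamped oscillator [23,24].

## II. The dynamics

We consider an emitter of any finite dimension, with $\hbar=k_B=1$, obeying

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_l\mathcal D[X_l]\rho+\sum_k\Big((n+1)\mathcal D[L_k]+n\,\mathcal D[L_k^\dagger]\Big)\rho , \tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}$. The Hermitian operators $X_l$ are continuously measured, and their outcomes are discarded. Each $L_k$ couples the emitter to a rapidly refreshed optical mode with occupation $n>0$. A jump $L_k$ is an emission and a jump $L_k^\dagger$ is an absorption. Ref. [5] describes how to resolve the two using Fock states or entangled beams.

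The operators $H$, $X_l$, and $L_k$ are otherwise arbitrary and may depend piecewise continuously on time. The model of Ref. [5] is the case $H=\Omega|e\rangle\langle e|$, $X=\sqrt{2\gamma_m}\,\sigma_x$, and $L=\sqrt{\gamma_w}\,\sigma_-$.

Let $N_e$ and $N_a$ be the numbers of emissions and absorptions in $[0,T]$, summed over $k$. Let $N=N_e+N_a$, with $\langle N\rangle>0$. The Mandel parameter of $N$ is $Q=\operatorname{Var}N/\langle N\rangle-1$, and $Q_e,Q_a$ are defined in the same way. The precision $\langle N_e\rangle^2/\operatorname{Var}N_e$ exceeds that of Poissonian jumps of equal mean by the factor $1/(1+Q_e)$, which we call the *gain*.

Each net photon delivers the entropy $\beta=\ln(1+1/n)$ to the environment. With $S$ the von Neumann entropy, the entropy production and the normalized net emission are

$$
\Sigma=S(\rho_T)-S(\rho_0)+\beta\big(\langle N_e\rangle-\langle N_a\rangle\big),\qquad m=\frac{\langle N_e\rangle-\langle N_a\rangle}{\langle N\rangle}. \tag{2}
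$$

For $\sigma\ge0$, we define the increasing function $\tau(\sigma)\in[0,1)$ by

$$
2\tau\operatorname{artanh}\tau=\sigma . \tag{3}
$$

We call an emitter *measurement-driven* if it is time independent and consists of the two-level system of Ref. [5] together with internal degrees of freedom, with

$$
H=\Omega|e\rangle\langle e|\otimes 1+1\otimes H_0,\qquad L_k=\sigma_-\otimes \tilde L_k . \tag{4}
$$

Its Hamiltonian conserves the excitation of the two-level system, so every net photon is supplied by a measurement. The frequency $\Omega$ will not affect the counts and can be taken much larger than $\|H_0\|$.

## III. Results

Our first result holds for every emitter of the form (1), every initial state, every $T$, and all real weights $\nu_e,\nu_a$. With $\tau=\tau(\Sigma/\langle N\rangle)$,

$$
\boxed{\ \operatorname{Var}(\nu_eN_e+\nu_aN_a)\ \ge\ \tfrac14(\nu_e+\nu_a)^2\,(1-\tau^2)\,\langle N\rangle,\qquad |m|\le\tau .\ } \tag{5}
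$$

The proof is in Appendix A. The idea is that the noise carried by each transition is a squared amplitude, which the rest of the dynamics can shift. Emission and absorption are governed by mutually adjoint operators, so their amplitudes are shifted in opposite directions. Unless $\nu_e=-\nu_a$, the two cannot both be cancelled. The remaining noise is small only if one direction dominates the transition, and this produces entropy.

Suppose now that $S(\rho_T)\le S(\rho_0)$. This includes steady states at every $T$, and periodic states over whole periods. Then $0\le\Sigma\le\beta m\langle N\rangle$, and Eq. (5) remains true with $\tau$ replaced by $\tau_m=\tau(\beta m)$. Since $m\le\tau_m$, we have $2\tau_m\operatorname{artanh}\tau_m=\beta m\le\beta\tau_m$. Therefore

$$
0\le m\le\tau_m\le\tanh\frac\beta2=\frac1{2n+1}. \tag{6}
$$

The entropy of a finite emitter is bounded, so the same conclusions hold asymptotically for any initial state and protocol as $\langle N\rangle\to\infty$.

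Our second result is that there are no other constraints at long times. Let $J_e,J_a>0$ be prescribed mean rates, with $J=J_e+J_a$ and $m=(J_e-J_a)/J$. Let $\mathsf C$ be a prescribed symmetric matrix, standing for the covariance matrix of $(N_e,N_a)$ per unit time as $T\to\infty$. *The triple $(J_e,J_a,\mathsf C)$ is a limit of the steady-state statistics of measurement-driven emitters if and only if*

$$
\boxed{\ 0\le m\le\frac1{2n+1},\qquad \mathsf C\ \succeq\ \frac J4\,(1-\tau_m^2)\begin{pmatrix}1&1\\1&1\end{pmatrix}.\ } \tag{7}
$$

Here $\succeq$ means that the difference is positive semidefinite. Necessity follows from Eqs. (5) and (6), and sufficiency is proved in Appendix B. Since necessity also holds for externally driven emitters, no coherent drive or control sequence can outperform measurement as the power source.

### A. The precision of emission and absorption events

We take $S(\rho_T)\le S(\rho_0)$. Using $\langle N_{e(a)}\rangle=\tfrac12(1\pm m)\langle N\rangle$ in Eq. (5),

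$$
1+Q_{e(a)}\ \ge\ \frac{1-\tau_m^2}{2(1\pm m)} . \tag{8}
$$

For emission, Eq. (6) shows that the right side is at least $(1-\tau_m)/2\ge n/(2n+1)$, with equality at $m=1/(2n+1)$. Hence

$$
\frac1{1+Q_e}\ \le\ 2+\frac1n , \tag{9}
$$

and by Eq. (7) this limit is exact. At $n=1$, the best gain of the two-level emitter is $9/5$ [5], whereas the ultimate gain is $3$.

For absorption, we substitute $m=(2/\beta)\tau_m\operatorname{artanh}\tau_m$ and obtain the exact limit

$$
1+Q_a\ \ge\ \min_{0\le\tau\le1/(2n+1)}\ \frac{1-\tau^2}{2\left[1-(2/\beta)\,\tau\operatorname{artanh}\tau\right]} . \tag{10}
$$

This expression changes character at $\beta=2$. If $\beta\le2$, then $(2/\beta)\tau\operatorname{artanh}\tau\ge\tau^2$, and the minimum is $1/2$, attained at $\tau=0$. If $\beta>2$, the reverse inequality holds strictly for small $\tau>0$, and the minimum is below $1/2$. It tends to zero as $n\to0$, as the choice $\tau=\tanh(\beta/4)$ shows. The factor of two is thus a universal limit for absorption exactly when $n\ge1/(e^2-1)\approx0.157$.

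We can also express the limit for emission through the entropy per emitted photon, $\sigma_e=\Sigma/\langle N_e\rangle$. No condition on the initial state is needed here. Write $\tau=\tanh(x'/2)$ in Eq. (5). Since $m\le\tau$,

$$
1+Q_e\ge\frac{1-\tau}2=\frac1{1+e^{x'}},\qquad \sigma_e=\frac{2\tau x'}{1+m}\ge x'(1-e^{-x'}).
$$

It follows that

$$
\frac1{1+Q_e}\ \le\ 1+e^{x},\qquad\text{where}\quad x(1-e^{-x})=\sigma_e,\quad x\ge0 . \tag{11}
$$

Equality is approached by the emitters that saturate Eq. (9) at $\beta=x$. The optimal gain is therefore $2$ at zero entropy production and is asymptotic to $e^{\sigma_e}$ at large entropy production.

For comparison, a stationary classical jump process obeys $1/(1+Q_e)\le\sigma_e/2+c$ at long times, with $c\simeq2.93$ (Ref. [9], in the form of Eq. (41) of Ref. [10]). In a steady state $\sigma_e\le\beta$. At $n=0.01$, no emitter described by classical rate equations has a gain above $5.3$, whereas measurement-driven quantum emitters approach $102$.

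### B. The entropy cost of a sub-Poissonian sum

Setting $\nu_e=\nu_a=1$ in Eq. (5) gives $Q\ge-\tau^2$. Whenever the sum of absorption and emission events is sub-Poissonian, we therefore have

$$
\Sigma\ \ge\ 2\langle N\rangle\sqrt{|Q|}\,\operatorname{artanh}\sqrt{|Q|}\ \ge\ 2\big(\langle N\rangle-\operatorname{Var}N\big). \tag{12}
$$

This estimate of the entropy production needs no model of the emitter, and no ability to distinguish absorption from emission. It also explains the transition observed in Ref. [5]. Without the spin measurement, that emitter is in equilibrium, and no emitter with $\Sigma=0$ can have $Q<0$.

At fixed $n$ and with $S(\rho_T)\le S(\rho_0)$, Eq. (6) gives the exact limit

$$
Q\ \ge\ -\frac1{(2n+1)^2}. \tag{13}
$$

For large $n$, the two-level result of Ref. [5] is smallest at $\gamma_m\simeq\tfrac32n\gamma_w$, where $Q\simeq-1/(32n^2)$. This is one eighth of the limit (13).

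The optimal classical bound for $Q<0$ (Ref. [9], in the form of Eq. (40) of Ref. [10]) is

$$
\frac{\Sigma}{\langle N\rangle}\ \ge\ \min_{|Q|<y<1}\left[2\sqrt y\operatorname{artanh}\sqrt y+\frac{2y|Q|}{y-|Q|}\right]. \tag{14}
$$

For stationary classical processes at long times, Eq. (12) is a consequence of Eq. (14). Our results show that the first term in the bracket survives arbitrary quantum dynamics, while the second can be eliminated completely. At small $|Q|$, the least entropy per jump falls from $8|Q|$ to $2|Q|$.

### C. Emitters that reach the limits

The emitter that saturates Eqs. (9) and (13) is simple to describe. We attach $M$ spectator qubits to the two-level system, measure $\sigma_x$ strongly, and define the collective spin

$$
\mathcal X=\frac{25(2n+1)}{8M}\sum_{q=1}^M\sigma_x^{(q)} .
$$

The main optical channel is $\sqrt{2g}\,\sigma_-\otimes e^{i\mathcal X}$. Each emission rotates the spectators through a small angle, and each absorption rotates them back. A term $g\mathcal X$ in $H_0$ undoes the mean rotation, so the spectators respond only to fluctuations of the net photon number.

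Each spectator also has a slow dynamics of its own, at a rate $\gamma=M^{-3/2}$, specified in Appendix B. Together the spectators radiate at the vanishing rate $O(M\gamma)$, but their collective response stays finite. To see its effect, let $\delta N_e$ and $\delta N_a$ be the fluctuations in the main channel, which are independent and Poissonian with rates $(n+1)g$ and $ng$. The response changes the total emission fluctuation to

$$
\delta N_e-\frac{n+1}{2n+1}(\delta N_e-\delta N_a)=\frac{n\,\delta N_e+(n+1)\,\delta N_a}{2n+1}. \tag{15}
$$

It changes the absorption fluctuation to the same quantity. The variance of Eq. (15) grows at the rate $gn(n+1)/(2n+1)$, which is the floor in Eq. (7). Appendix B proves this picture and extends it to the whole region (7).

## IV. Conclusions

We have determined the attainable long-time means and covariances of absorption and emission events for all finite Markovian emitters in a populated optical environment. The limits depend on neither the number of levels nor the drive, and measurement-driven emitters approach all of them. The lower bound also holds at finite times.

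The results clarify how the second law constrains quantum clocks. A counter that subtracts reverse ticks has $\nu_e=-\nu_a$ and escapes Eq. (5), in line with Ref. [12]. A counter that registers only emitted photons obeys the exponential law (11), however much coherence the clockwork uses.

Our converse is asymptotic and uses a Hilbert space of dimension proportional to $2^M$. We have not determined the best precision at fixed dimension. The bound assumes Markovian dynamics without feedback from the measurement record. Extending it to feedback, and to the full large deviation function, remains open.

## Appendix A: The Variance of Quantum Jumps and the Entropy Production

**A sum of squares for the variance.** Let $V_c$ denote all the jump operators of Eq. (1), namely $\sqrt{n+1}\,L_k$, $\sqrt n\,L_k^\dagger$, and $X_l$. Give them the weights $\nu_c=\nu_e$, $\nu_a$, and $0$, respectively. Put $N_\nu=\nu_eN_e+\nu_aN_a$ and $R_\nu=\sum_c\nu_cV_c^\dagger V_c$. Define the Hermitian operator $A_t$ by

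$$
-\dot A_t=\mathcal L^\dagger A_t+R_\nu,\qquad A_T=0 . \tag{A1}
$$

Then $\operatorname{tr}(\rho A_t)$ is the mean weighted count in $(t,T]$ when the state at time $t$ is $\rho$. In particular, $\langle N_\nu\rangle=\operatorname{tr}\rho_0A_0$. Splitting $N_\nu^2$ into single jumps and ordered pairs of jumps gives the usual expression [25]

$$
\langle N_\nu^2\rangle=\int_0^T\!dt\,\sum_c\operatorname{tr}\rho_t\big(\nu_c^2V_c^\dagger V_c+2\nu_cV_c^\dagger A_tV_c\big). \tag{A2}
$$

For Hermitian $A$, direct expansion gives

$$
\sum_c[A,V_c]^\dagger[A,V_c]=\mathcal L^\dagger(A^2)-\{A,\mathcal L^\dagger A\}, \tag{A3}
$$

because the Hamiltonian terms cancel. Together with Eq. (A1), this implies

$$
\frac d{dt}\operatorname{tr}\rho_tA_t^2=\operatorname{tr}\rho_t\Big(\sum_c[A_t,V_c]^\dagger[A_t,V_c]-\{A_t,R_\nu\}\Big). \tag{A4}
$$

Now let $K_c=\nu_cV_c+[A_t,V_c]$. On expanding, $\sum_c\operatorname{tr}\rho_tK_c^\dagger K_c$ is the sum of the integrand of Eq. (A2) and the right side of Eq. (A4). Integrating over time gives

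$$
\operatorname{Var}N_\nu=\operatorname{tr}\rho_0A_0^2-(\operatorname{tr}\rho_0A_0)^2+\int_0^T\!dt\sum_c\operatorname{tr}\rho_tK_c^\dagger K_c . \tag{A5}
$$

We will also need the stationary form of this identity. Suppose that $\mathcal L$ is time independent and relaxes to a unique steady state $\rho$. Suppose that a Hermitian $A$ solves the Poisson equation $\mathcal L^\dagger A+R_\nu=J_\nu 1$ for some number $J_\nu$. Then $J_\nu$ is the mean rate, and $A_t=(T-t)J_\nu+A-e^{(T-t)\mathcal L^\dagger}A$. The last term tends to a multiple of the identity, so

$$
\nu^{\mathsf T}\mathsf C\,\nu=\sum_c\big\|(\nu_cV_c+[A,V_c])\sqrt\rho\,\big\|_2^2 , \tag{A6}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For $H=0$, Eq. (A6) appears in Ref. [22].

**Pairing emission with absorption.** Both sides of the inequalities (5) are continuous in $\rho_0$, so we may take $\rho_0$ to have full rank. Then $\rho_t$ has full rank too, because the no-jump propagator is invertible. Write $\rho_t=\sum_ip_i|i\rangle\langle i|$ and define the fluxes

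$$
w^+_{kij}=(n+1)|\langle i|L_k|j\rangle|^2p_j,\qquad w^-_{kij}=n\,|\langle i|L_k|j\rangle|^2p_i .
$$

Their sums over $k,i,j$ are the emission and absorption rates. We omit terms with $\langle i|L_k|j\rangle=0$, whose contributions to Eq. (A5) are nonnegative. For the other terms, put $z_{kij}=\langle i|[A_t,L_k]|j\rangle/\langle i|L_k|j\rangle$.

Since $[A_t,L_k^\dagger]=-[A_t,L_k]^\dagger$, the two directions of a transition contribute

$$
w^+|\nu_e+z|^2+w^-|\nu_a-z|^2\ \ge\ (\nu_e+\nu_a)^2\,\frac{w^+w^-}{w^++w^-} \tag{A7}
$$

to the integrand of Eq. (A5). The inequality follows by minimizing over complex $z$. The initial variance of $A_0$ and the terms from the $X_l$ are nonnegative. With $\xi=(w^+-w^-)/(w^++w^-)$, we obtain

$$
\operatorname{Var}N_\nu\ \ge\ \tfrac14(\nu_e+\nu_a)^2\,\langle N\rangle\,\big(1-\overline{\xi^2}\big). \tag{A8}
$$

The bar denotes an average over $t,k,i,j$ with the probability weight $(w^++w^-)\,dt/\langle N\rangle$. Note that $\overline\xi=m$.

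**The entropy production.** In the same basis [18,19],

$$
\dot S=\sum_{c,i,j}|\langle i|V_c|j\rangle|^2\,p_j\ln\frac{p_j}{p_i}.
$$

A Hermitian $X_l$ contributes $\tfrac12\sum_{ij}|\langle i|X_l|j\rangle|^2(p_j-p_i)\ln(p_j/p_i)\ge0$. The optical channels contribute $\sum(w^+-w^-)\ln(p_j/p_i)$. Adding the entropy flow $\beta\sum(w^+-w^-)$ and using $w^+/w^-=e^\beta p_j/p_i$, we find

$$
\Sigma\ \ge\ \int_0^T\!dt\sum_{k,i,j}(w^+-w^-)\ln\frac{w^+}{w^-}=\langle N\rangle\;\overline{2\xi\operatorname{artanh}\xi}. \tag{A9}
$$

The function $2\xi\operatorname{artanh}\xi=2\sum_{l\ge1}\xi^{2l}/(2l-1)$ is increasing and convex in $\xi^2$. As in the classical argument of Ref. [10], Jensen's inequality gives $\overline{\xi^2}\le\tau^2$. Hence also $m^2\le\tau^2$. Substituting into Eq. (A8) proves Eq. (5).

The proof is unchanged if the optical channels have different occupations, or if further uncounted thermal baths are present. One only includes their entropy flows in $\Sigma$.

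## Appendix B: A Model with Spectator Qubits That Attains the Bound

We first approach every point of Eq. (7) with time-independent emitters of the general form (1). The last step converts them into measurement-driven emitters. We write $\mathbf J=(J_e,J_a)$, $\mathbf 1=(1,1)$, and $\nu=(\nu_e,\nu_a)$. The target covariance can be written as

$$
\mathsf C=\tfrac J4(1-\tau_m^2)\,\mathbf 1\mathbf 1^{\mathsf T}+v_1v_1^{\mathsf T}+v_2v_2^{\mathsf T} \tag{B1}
$$

for some $v_1,v_2\in\mathbb R^2$.

### 1. A classical ring with the required fluxes

Choose integers $k_1>k_2\ge1$, and put $x=\beta(k_1-k_2)/(k_1+k_2)$ and $\tau=\tanh(x/2)$. Take a ring with $k_1+k_2$ sites and links of two types:

- On $k_1$ links, set $L_j=\sqrt{g_j}\,|j+1\rangle\langle j|$ and $p_{j+1}/p_j=e^{\beta-x}$.
- On the other $k_2$ links, set $L_j=\sqrt{g_j}\,|j\rangle\langle j+1|$ and $p_{j+1}/p_j=e^{-\beta-x}$.

These ratios define a probability distribution $p$, because $k_1(\beta-x)=k_2(\beta+x)$. On every link, the ratio of the clockwise to the counterclockwise flux is $e^x$. We choose the $g_j$ so that these fluxes equal $J(1\pm\tau)/[2(k_1+k_2)]$ on every link. Then $p$ is stationary, the total jump rate is $J$, and

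$$
m=\frac{\tau x}\beta=\frac{2\tau\operatorname{artanh}\tau}{\beta},\qquad \sum_{\rm links}\frac{w^+w^-}{w^++w^-}=\frac J4(1-\tau^2). \tag{B2}
$$

Thus $\tau=\tau_m$. These values of $m$ are dense in $[0,1/(2n+1)]$, so it suffices to treat them. The upper endpoint is also realized directly by a single site with $L=\sqrt g$. Everything below applies to it as well, and it gives the example of Sec. III C.

To produce the last two terms of Eq. (B1), we add two independent bits $z_1,z_2=\pm1$, each flipping at unit rate without exchanging photons. A symmetric pair of jumps between states $\alpha$ and $\alpha'$ is an unread measurement, since

$$
\mathcal D[|\alpha\rangle\langle\alpha'|]+\mathcal D[|\alpha'\rangle\langle\alpha|]=\tfrac12\mathcal D[|\alpha\rangle\langle\alpha'|+{\rm h.c.}]+\tfrac12\mathcal D[i|\alpha\rangle\langle\alpha'|+{\rm h.c.}].
$$

The ring and the bits form an irreducible chain, which we call the *base*. Its states are $\alpha=(j,z_1,z_2)$, with stationary probabilities $p_\alpha$. Each transition $r$ goes from $s_r$ to $t_r$ at the rate $\kappa_r$, and is assigned its own jump operator $\sqrt{\kappa_r}\,|t_r\rangle\langle s_r|$. We denote its flux by $w_r=\kappa_rp_{s_r}$ and its reverse by $\bar r$. Its count vector $d_r$ is $(1,0)$ for an emission, $(0,1)$ for an absorption, and $(0,0)$ for a bit flip.

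Set $b_r=w_{\bar r}/(w_r+w_{\bar r})$ for optical transitions, and $b_r=0$ for bit flips. Define

$$
y_r=d_r-b_r\mathbf 1,\qquad u(\alpha)=z_1v_1+z_2v_2,\qquad R(\alpha)=\sum_{r:\,s_r=\alpha}\kappa_rd_r,
$$

$$
f(\alpha)=\sum_{r:\,s_r=\alpha}\kappa_rb_r\mathbf 1-\mathbf J-u(\alpha).
$$

The two properties that we need are

$$
y_{\bar r}=-y_r,\qquad \sum_{r:\,s_r=\alpha}\kappa_ry_r+f(\alpha)=R(\alpha)-\mathbf J-u(\alpha). \tag{B3}
$$

The right side of the second identity has zero average under $p$.

### 2. A spectator qubit

Put $\lambda=2n+1$. A spectator is a qubit obeying Eq. (1) with Hamiltonian $\lambda\sigma_x/2$ and the two optical operators $\sigma_-$ and $(1+\sigma_x)/2$. Its generator $\mathcal L_s$ satisfies

$$
\mathcal L_s^\dagger\sigma_x=-\tfrac\lambda2\sigma_x,\qquad \mathcal L_s^\dagger\sigma_y=-\lambda(\sigma_y+\sigma_z),\qquad \mathcal L_s^\dagger\sigma_z=\lambda\big(\sigma_y-\tfrac32\sigma_z\big)-1 . \tag{B4}
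$$

The distance between two Bloch vectors contracts at a rate of at least $\lambda/2$. The steady state $\varrho$ has the Bloch vector $\frac{2}{5\lambda}(0,1,-1)$. The emission and absorption rate operators are

$$
R^s_e=(n+1)\Big(1+\frac{\sigma_x+\sigma_z}2\Big),\qquad R^s_a=n\Big(1+\frac{\sigma_x-\sigma_z}2\Big).
$$

By Eq. (B4), the operators

$$
A_e=\frac{n+1}\lambda\Big(\sigma_x+\frac{\sigma_y+\sigma_z}5\Big),\qquad A_a=\frac n\lambda\Big(\sigma_x-\frac{\sigma_y+\sigma_z}5\Big)
$$

solve $\mathcal L_s^\dagger A_\mu+R^s_\mu=j_\mu1$, where $j_\mu=\operatorname{tr}\varrho R^s_\mu$ and $\mu=e,a$. We define $G=(G_e,G_a)$ by

$$
G_e=\frac{5\lambda^2}{16(n+1)}(2\sigma_y-5\sigma_x),\qquad G_a=\frac{5\lambda^2}{16n}(2\sigma_y+5\sigma_x).
$$

The Pauli commutation relations give

$$
\operatorname{tr}\big(\varrho\;i[G_\mu,A_{\mu'}]\big)=-\delta_{\mu\mu'} . \tag{B5}
$$

Thus a small rotation generated by $G_\mu$ lowers the expected future count of type $\mu$, and leaves the other count unchanged to first order.

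### 3. Coupling the spectators to the base

Take $M$ spectators, each evolving under $\gamma\mathcal L_s$ with $\gamma=M^{-3/2}$. Replace the jump operators of the base by

$$
V_r=\sqrt{\kappa_r}\,|t_r\rangle\langle s_r|\otimes U_r^{\otimes M},\qquad U_r=e^{-i\,y_r\cdot G/M},
$$

and add the Hamiltonian

$$
\frac1M\sum_\alpha|\alpha\rangle\langle\alpha|\otimes\sum_{q=1}^M f(\alpha)\cdot G^{(q)} .
$$

By Eq. (B3), $U_{\bar r}=U_r^\dagger$, and $U_r=1$ for bit flips. The model is therefore of the form (1). In the estimates below, all constants are independent of $M$.

Coherences between different base states are damped and never regenerated. The base follows its original Markov chain. Given its path, each spectator undergoes the same single-qubit channel, composed of $\gamma\mathcal L_s$ and rotations.

To estimate the relaxation, run two copies of the base independently until they meet, and together afterwards. The meeting time has an exponential tail independent of $M$. After the meeting, the spectator channel contracts Bloch distances at a rate of at least $\gamma\lambda/2$. This has two consequences.

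1. The full system relaxes to a unique steady state $\rho$. It is symmetric under permutations of the spectators and has base marginal $p$. We write $\langle\cdot\rangle$ for its expectations.
2. Two states of the base and one spectator approach each other in trace norm as $O(e^{-c\gamma t})$, for some $c>0$.

Consider operators $O=\sum_\alpha|\alpha\rangle\langle\alpha|\otimes O_\alpha$, where $O_\alpha$ acts on one or two fixed spectators. These spaces are invariant under $\mathcal L^\dagger$, and their dimensions do not depend on $M$. Expanding $U_r$ gives

$$
\mathcal L^\dagger=\mathcal B+\frac1M\mathcal K+\gamma\mathcal L_s^\dagger+O(M^{-2}) \tag{B6}
$$

on these spaces. Here $(\mathcal BO)_\alpha=\sum_{r:\,s_r=\alpha}\kappa_r(O_{t_r}-O_\alpha)$ is the base generator, and $\mathcal K$ is a fixed linear map. If $O_\alpha=O$ is independent of $\alpha$, Eq. (B3) gives

$$
(\mathcal KO)_\alpha=i\big[(R(\alpha)-\mathbf J-u(\alpha))\cdot G,\ O\big]. \tag{B7}
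$$

For two spectators, $G$ and $\mathcal L_s^\dagger$ are summed over both. Equation (B7) has zero average under $p$. Since the base is irreducible, $\mathcal B$ is invertible on such functions of $\alpha$.

**The spectators remain close to their own steady state.** Let $O$ act on two spectators only, and choose $O'$ with $\mathcal BO'=-\mathcal KO$. Then

$$
\mathcal L^\dagger(O+O'/M)=\gamma\mathcal L_s^\dagger O+O(M^{-2}).
$$

The left side has zero steady-state expectation, so $\langle\mathcal L_s^\dagger O\rangle=O(M^{-1/2})$. Every limit point of the two-spectator marginal is therefore stationary for two independent spectators, and equals $\varrho\otimes\varrho$.

Write $\mathcal S(Z)=M^{-1}\sum_qZ^{(q)}$, where $Z^{(q)}$ acts on spectator $q$ and possibly on the base. By permutation symmetry, every fixed Hermitian single-qubit operator $Z$ satisfies

$$
\big\langle\big(\mathcal S(Z)-\operatorname{tr}\varrho Z\big)^2\big\rangle\to0\qquad(M\to\infty). \tag{B8}
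$$

### 4. The counting statistics for many spectators

Fix $\nu$, and put $A=\nu_eA_e+\nu_aA_a$. Choose a Hermitian operator $\Phi$ on the base and one spectator, independent of $M$, that solves

$$
\mathcal B\Phi=-\mathcal KA-\nu\cdot(R-\mathbf J).
$$

This is possible because the right side has zero average under $p$. By Eqs. (B5) and (B7), the function $\phi(\alpha)=\operatorname{tr}\varrho\,\Phi_\alpha$ obeys $\mathcal B\phi=-\nu\cdot u$. Since $\mathcal Bz_i=-2z_i$,

$$
\phi=\tfrac12\,\nu\cdot u+\text{const}. \tag{B9}
$$

The total rate operator is $R_\nu=\mathcal S(\nu\cdot R+M\gamma\,\nu\cdot R^s)$. Equation (B6) gives

$$
\mathcal L^\dagger(MA+\Phi)+\nu\cdot R+M\gamma\,\nu\cdot R^s=\nu\cdot\mathbf J+M\gamma\,\nu\cdot j+E,\qquad \|E\|=O(M^{-1}). \tag{B10}
$$

Taking expectations shows that the mean rates tend to $\mathbf J$, since $M\gamma\to0$.

Now let $B=\int_0^\infty e^{t\mathcal L^\dagger}(E-\langle E\rangle)\,dt$. The relaxation estimate above gives $\|B\|=O(\|E\|/\gamma)=O(M^{1/2})$. The operator $\mathcal S(MA+\Phi+B)$ solves the Poisson equation exactly, so we may insert it into Eq. (A6). There are three contributions to consider.

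**The remainder $B$.** By Eq. (A3) and stationarity,

$$
\sum_c\big\|[\mathcal S(B),V_c]\sqrt\rho\,\big\|_2^2=\big\langle\{\mathcal S(B),\mathcal S(E)-\langle E\rangle\}\big\rangle\le4\|B\|\,\|E\|=O(M^{-1/2}).
$$

Equation (A6) is a squared norm. By the triangle inequality, we can drop $B$ when computing its limit.

**The spectator channels.** There are $4M$ of these. Each has a jump operator $\sqrt\gamma\,\ell^{(q)}$ with $\ell$ bounded, and

$$
[\mathcal S(MA+\Phi),\ell^{(q)}]=[A+\Phi/M,\ell]^{(q)}
$$

is bounded too. Their total contribution is $O(M\gamma)\to0$.

**The base channels.** Expanding $U_r^\dagger AU_r$, we find

$$
(\nu\cdot d_r)V_r+[\mathcal S(MA+\Phi),V_r]=V_r\big(\nu\cdot d_r+\mathcal S(Z_r)+O(M^{-1})\big),
$$

$$
Z_r=i[y_r\cdot G,A]+\Phi_{t_r}-\Phi_{s_r}.
$$

By Eq. (B8), we may replace $\mathcal S(Z_r)$ by $\operatorname{tr}\varrho Z_r$. By Eq. (B5), this equals $-\nu\cdot y_r+\phi(t_r)-\phi(s_r)$. Using $d_r-y_r=b_r\mathbf 1$ and $\langle V_r^\dagger V_r\rangle=w_r$, we obtain

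$$
\lim_{M\to\infty}\nu^{\mathsf T}\mathsf C\,\nu=\sum_rw_r\big[(\nu_e+\nu_a)b_r+\phi(t_r)-\phi(s_r)\big]^2 . \tag{B11}
$$

By Eq. (B9), $\phi$ does not change in an optical transition. Each optical pair contributes $(\nu_e+\nu_a)^2$ times

$$
w_rb_r^2+w_{\bar r}b_{\bar r}^2=\frac{w_rw_{\bar r}}{w_r+w_{\bar r}} .
$$

By Eq. (B2), these terms sum to $\tfrac J4(1-\tau_m^2)(\nu_e+\nu_a)^2$. The flips of bit $i$ have total flux one and contribute $(\nu\cdot v_i)^2$. Equation (B11) therefore equals the target (B1) for every $\nu$.

### 5. Supplying the energy by measurement

It remains to convert an emitter $(H_0,X_l,L_k)$ that relaxes to a unique steady state into the form (4). We attach the two-level system and set $H=\Omega|e\rangle\langle e|+H_0$. We use the optical operators $\sqrt2\,\sigma_-\otimes L_k$, keep the measurements $X_l$, and also measure $\sqrt{2\gamma_m}\,\sigma_x$.

The counts depend only on the diagonal blocks $\rho_e$ and $\rho_g$, which evolve autonomously and independently of $\Omega$. Introduce counting fields $s=(s_e,s_a)$ by multiplying the emission and absorption jump terms by $e^{-s_e}$ and $e^{-s_a}$ [5,26]. On the diagonal blocks, the tilted generator is

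$$
W(s)=-4\gamma_m(1-P)+W_0(s).
$$

Here $W_0$ does not depend on $\gamma_m$, and $P$ replaces both blocks by $(\rho_e+\rho_g)/2$. Each block then carries half of the state, which compensates for the factor $\sqrt2$ in the optical operators. Hence $PW_0(s)P$ is exactly the tilted generator of the original emitter.

For bounded $z$ and $s$, the Schur complement of $z-W(s)$ on the range of $P$ is $z-PW_0(s)P+O(1/\gamma_m)$. The eigenvalues that stay bounded therefore converge to those of $PW_0(s)P$ as $\gamma_m\to\infty$. The others have real parts tending to $-\infty$.

At $s=0$, the leading eigenvalue of $PW_0P$ is simple and isolated. For large $\gamma_m$, the leading eigenvalue of $W(s)$ is consequently analytic in a fixed complex neighborhood of $s=0$, and it converges uniformly there. By Cauchy's formula, its first and second derivatives converge as well. These derivatives give the mean rates and the covariance matrix.

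Given any tolerance, we now choose $k_1,k_2$, then $M$, and then $\gamma_m$. The resulting measurement-driven emitter reproduces $(J_e,J_a,\mathsf C)$ within that tolerance. This completes the proof of Eq. (7).
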